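\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}
\newtheorem*{teorBM}{Theorem (Bertola--Minakov \cite{BM})}
\newtheorem{cor}{Corollary}
\newtheorem{Assump}{Assumption}
\newtheorem{RHP}{Riemann--Hilbert problem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\db}{\bar\partial}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Uniform soliton train asymptotics of the modified
Korteweg--de Vries equation for step-like initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

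\begin{document}
\maketitle

\begin{abstract}
We study the dispersive shock wave of the focusing modified Korteweg--de Vries
equation with backgrounds $1$ on the left and $0$ on the right. We show that one
explicit sum of solitons describes the solution with error $\O(t^{-1})$, uniformly
in the elliptic region, the whole transition zone and the region of asymptotic
solitons. This order is optimal. The formula persists, with error
$\O(t^{1/2}(x+6t)^{-3/2})$, down to a distance of order $\sqrt t$ from the trailing
edge. We assume only finitely many moments of the initial datum: eigenvalues,
spectral singularities and an endpoint resonance are allowed, and the reflection
coefficient need not be analytic. We also find the exact size of the error of the
modulated elliptic wave in the transition zone.
\end{abstract}

\tableofcontents

\section{Introduction and results}

This paper concerns the large time behaviour of the solution of
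\begin{equation}\label{mkdv}
q_t+6q^2q_x+q_{xxx}=0,\qquad
q(x,0)=q_0(x)\to\begin{cases}1,&x\to-\infty,\\0,&x\to+\infty.\end{cases}
\end{equation}
Any other positive left background is obtained by scaling.

As Gurevich and Pitaevskii \cite{GP} predicted for the KdV equation, the step
produces an expanding zone of oscillations. For \eqref{mkdv} this zone is
$-6t<x<4t$, and it has two classical descriptions. In its interior Kotlyarov and
Minakov \cite{KM} showed, by the steepest descent method of \cite{DZ}, that $q$ is
close to a modulated elliptic wave $q_{el}$. Grava and Minakov \cite{GM} treated
closed subsectors for exponentially convergent data with generic discrete spectrum.
Within a distance $\O(\ln t)$ of the front, Khruslov and Kotlyarov \cite{KK},
following \cite{Kh}, found a train of \emph{asymptotic solitons}. There $q_{el}$ has
the wrong phases \cite{KM2015}.

Bertola and Minakov studied the passage from one description to the other. They
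assumed that there are no eigenvalues, that the endpoint of the spectrum is generic,
and that the reflection coefficient is analytic.

\begin{teorBM}
Under these assumptions, $q=q_{el}+\O(t^{-\sigma})$ for
$(4-\varepsilon)t<x<4t-\beta t^\sigma\ln t$, where $0<\sigma<1$ and $\beta>0$. For
$4t-C\ln t\le x\le4t$ the solution is a finite sum of solitons up to $\O(t^{-1})$.
On the curve $x=4t-\beta t^\sigma\ln t$ with $\sigma<\frac12$, the
Khruslov--Kotlyarov formula holds up to $\O(t^{2\sigma-1}\ln^2t)$.
\end{teorBM}

They also gave one-soliton formulas for larger $\sigma$, with phases that become
more involved as $\sigma\to1$. Their Laguerre parametrix has since been used for the
focusing NLS equation \cite{KM2019}, for an Ablowitz--Ladik soliton gas \cite{CFWYZ},
and for the defocusing MKdV equation \cite{WWWX}. The last paper covers the whole
transition zone for a pure step. Its errors are $\O(n/t+n^4/t^3)$ near the $n$-th
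soliton and $\O(t^{-\sigma_0}\ln t)$, $\frac23<\sigma_0<\frac34$, in the elliptic
part. In both \cite{BM} and \cite{WWWX} the zone is cut into pieces, and the accuracy
$t^{-1}$ is lost between its two ends. We show that a single formula keeps this
accuracy throughout, under the following hypothesis alone.

\begin{Assump}\label{A}
The function $q_0$ is real and
$\int_{\mathbb R}(1+|x|)^{12}\,|q_0(x)-\mathbf 1_{x<0}|\,\d x<\infty$.
\end{Assump}

This includes the pure step and all exponentially convergent data. As in
\cite{KM,BM,GM}, $q$ denotes the solution given by inverse scattering
(Riemann--Hilbert problem \ref{RH} below).

We write the spectral parameter as $k=\i z$. The squared modulus of the transmission
coefficient on the cut $0<z<1$ has the form (Lemma \ref{lem_scat})
\begin{equation}\label{rho}
\rho(s)=\Big(\frac{1-s}{1+s}\Big)^{\alpha}h(s),\qquad 0<h\in C^5[0,1].
\end{equation}
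Here $\alpha=\frac12$ in the generic case and $\alpha=-\frac12$ in the resonant case.
For the pure step $h(s)=2(1+s)$. The eigenvalues $z_j$, $\Re z_j>0$, generate
solitons and breathers. Only finitely many of them have a velocity in $[-6,\infty)$;
see Section \ref{sect_phase}. Fix a closed interval $\mathcal I\subset[-6,\infty)$,
bounded or not, and put
\[
b(z)=\prod_{z_j\text{ faster than }\mathcal I}\frac{z-z_j}{z+z_j},
\]
with eigenvalues repeated according to multiplicity.

For $0<m<1$ let $d=\sqrt m$ and
$K=K(m)=\int_0^{\pi/2}(1-m\sin^2\varphi)^{-1/2}\d\varphi$. A dot means $\d/\d m$. Set
\[
V=2(1+m),\qquad W=V-\frac{2K}{\dot K},\qquad \kappa=\frac{\pi}{2K(1-m)},\qquad
\Delta=\frac1\pi\int_d^1\frac{\ln\big(h(s)b(s)^2\big)\,\d s}{\sqrt{(1-s^2)(s^2-m)}},
\]
where $K(1-m)$ is the complementary integral. The Whitham velocity $W$ increases from
$-6$ to $4$. The periodic wave of velocity $V$ and period $2K$ is
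\begin{equation}\label{u}
u(y;m)=(1+d)\operatorname{dn}\Big((1+d)y\,\Big|\,\frac{4d}{(1+d)^2}\Big)
=\sum_{j\in\mathbb Z}Q(y+2jK,\kappa),\qquad Q(y,\kappa)=\frac{2\kappa}{\cosh2\kappa y}.
\end{equation}
The series is classical: it follows from the Fourier series of $\operatorname{dn}$
by Poisson summation and Landen's transformation (cf.\ \cite{Wh}). In this notation
the modulated wave is
\[
q_{el}(x,t)=u\big(x-Vt-\Delta+(1+\alpha)K;\,m\big),\qquad W(m)=x/t .
\]
For $\alpha=\frac12$ and $b=1$ this is the theta function formula of \cite{KM,BM}.

For all $n\ge0$ with $N_n:=2n+1+\alpha\le16t/\pi-1$, define $m_n$, $\kappa_n$ and
$\gamma_n$ by
\[
\dot K(m_n)=\frac{2t}{N_n},\qquad \kappa_n=\kappa(m_n),\qquad
\gamma_n=\frac{\Gamma(N_n+\frac12)\,\e^{N_n}}{\sqrt{2\pi}\,N_n^{N_n}}.
\]
Our approximation is the soliton train
\begin{equation}\label{train}
q_{tr}(x,t)=\sum_n\frac{2\kappa_n}{\cosh2\kappa_n(x-x_n)},\qquad
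x_n=W(m_n)\,t+\Delta(m_n)+\frac{\ln\gamma_n}{2\kappa_n}.
\end{equation}

\begin{teor}\label{main}
Let Assumption \ref{A} hold. There is $C_0>0$ such that, as $t\to\infty$,
\[
q(x,t)=q_{tr}(x,t)+q_{br}(x,t)+\O\Big(\frac1t+\frac{t^{1/2}}{(x+6t)^{3/2}}\Big)
\]
uniformly for $x/t\in\mathcal I$, $x\ge-6t+C_0\sqrt t$. The term $q_{br}$ vanishes
if no eigenvalue has its velocity in $\mathcal I$. Otherwise it is given by
\eqref{qbr}, through finitely many Darboux transformations at these eigenvalues.

In particular, if there are no eigenvalues, then for every $\varepsilon>0$
\[
\sup_{x\ge(-6+\varepsilon)t}|q(x,t)-q_{tr}(x,t)|=\O(t^{-1}).
\]
\end{teor}

The order $t^{-1}$ cannot be improved.

\begin{teor}\label{optimal}
In no open subsector of $-6t<x<4t$ is there a distributional solution of the MKdV
equation, defined for large $t$, which equals $q_{tr}+o(t^{-1})$ uniformly.
\end{teor}

Theorem \ref{main} also determines how accurate the two classical descriptions are.

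\begin{cor}\label{cor}
Let $\mathcal I$ be a neighbourhood of $4$ containing no velocity of an eigenvalue.
\begin{enumerate}
\item[(a)] If $n\to\infty$ and $n/t\to0$, then
\[
\max_{|x-W(m_n)t|\le K(m_n)}|q(x,t)-q_{el}(x,t)|=\frac{1+o(1)}{48\,n}.
\]
Near the curve $x=4t-\beta t^\sigma\ln t$ this equals
$\frac{1-\sigma}{48\beta}\,t^{-\sigma}(1+o(1))$. So the exponent $\sigma$ in
\cite{BM} is sharp.
\item[(b)] Uniformly for $N=N_n\le t$,
\[
2(x_n-4t)=-N\ln(32t)+\ln\frac{n!\,\Gamma(n+1+\alpha)\,h(1)b(1)^2}{2\pi}
-\frac{N^2}{16t}\ln\frac tN+\O\Big(\frac{N^2}t\Big).
\]
For $\alpha=\frac12$, $b=1$ the first two terms are the Khruslov--Kotlyarov
positions. Among $n=o(t)$, they are correct up to $o(1)$ exactly when
$n^2\ln t=o(t)$.
\end{enumerate}
\end{cor}

\begin{rem}
At $x=-6t+C_0\sqrt t$ the amplitude of the elliptic wave and our error bound are both
of order $t^{-1/4}$. We prove nothing to the left of this curve; for the defocusing
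equation the trailing edge is described by Painlev\'e IV \cite{WWWX}. The exponent
$12$ in Assumption \ref{A} has not been optimized.
\end{rem}

The use of Laguerre polynomials at the front is due to \cite{BM}; see also
\cite{BL,CG} for related parametrices. The new step is to match the Laguerre model
directly to the \emph{elliptic} model, around the whole band and for every degree
$n$. The two models have different Stokes constants, and their ratio is $\gamma_n$.
This is the Furry factor of the harmonic oscillator \cite{F}. Once it is put into the
elliptic model, the mismatch drops from $1/n$ to $1/t$. We also use the $g$-function
of \cite{KM}, the treatment of eigenvalues in \cite{GM}, Zhou's device for spectral
singularities \cite{Z}, and the $\db$ method of McLaughlin and Miller \cite{MM}.

Below, $c$ and $C$ are positive constants independent of $x,t,n,m$, and $\asymp$
means a two-sided bound with such constants.

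\section{Preliminaries}

Let $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$,
$\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. On the real axis the
subscripts $+$ and $-$ denote limits from above and below. The spectral problem is
$\Phi_x=(z\sigma_3+q_0J)\Phi$. Let $X=\sqrt{z^2-1}\sim z$, with the cut $[-1,1]$. For
$\Re z\ge0$ the Jost solutions are fixed by
\[
\phi\sim\e^{Xx}(1,\,X-z)^T\quad(x\to-\infty),\qquad
\psi\sim\e^{-zx}(0,\,1)^T\quad(x\to+\infty).
\]
They are analytic for $\Re z>0$, with the cut $[0,1]$ in the case of $\phi$. The
Wronskian $A=\det(\phi,\psi)$ tends to $1$ at infinity. Its zeros in
$\{\Re z>0\}\setminus[0,1]$ are the eigenvalues. Put $M_0=(\phi/A,\ \psi)|_{x=0}$ for
$\Re z>0$, and extend it by the first of the symmetries
\begin{equation}\label{sym}
M_0(-z)=JM_0(z)J^{-1},\qquad \overline{M_0(\bar z)}=M_0(z).
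\end{equation}

\begin{lem}\label{lem_scat}
(a) The eigenvalues form a bounded set, symmetric under conjugation, at a positive
distance from $[0,1]$. They can accumulate only on $\i\mathbb R$. On $(0,1)$,
\[
M_{0,+}=M_{0,-}\mat10{\i\rho}1,\qquad \rho(s)=\frac{2\sqrt{1-s^2}}{|A_+(s)|^2},
\]
and \eqref{rho} holds. As $z\to1$, $M_0\,(z-1)^{-\alpha\sigma_3/2}=\O(|z-1|^{-1/4})$.

(b) We have
\[
M_0=M_1\mat10r1\quad(\Re z>0),\qquad M_1=M_2\mat10{r_0}1\quad(\Re z=0).
\]
Here $M_1$ is analytic for $\Re z>0$ and continuous for $\Re z\ge0$, $\det M_1=1$,
and $M_2$ satisfies \eqref{sym}. The function $r_0$ has five bounded continuous
derivatives on $\i\mathbb R$. The poles of $r$ are the eigenvalues, with the same
multiplicities, and $r$ is bounded for large $|z|$ in every vertical strip.
\end{lem}

\begin{proof}
(a) On $[0,1)$ the vector $\psi$ is real and nonzero, $\phi_-=\overline{\phi_+}$, and
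$\det(\phi_-,\phi_+)=2\i\sqrt{1-s^2}$. Hence $A_\pm\ne0$ there, and
$\phi_+/A_+-\phi_-/A_-=\i\rho\psi$.

Near $z=1$ use $X$ as the variable. The Volterra equation for $\e^{-Xx}\phi$ has the
kernel
\[
\frac{1+\e^{-2X\tau}}2\,I+\frac{1-\e^{-2X\tau}}{2X}(z\sigma_3+J),\qquad\tau\ge0,
\]
whose $j$-th derivative in $X$ is $\O((1+\tau)^{j+1})$. By Assumption \ref{A}, $\phi$
and $A$ are therefore $C^{11}$ in a half-disk $\Re X\ge0$. In the same way $A_+$ is
$C^{11}$ on $[0,1)$. The Wronskian above gives $\det(\phi,\partial_X\phi)\ne0$ at
$X=0$. So either $A$ or $A/X$ is a $C^{10}$ function which does not vanish at $X=0$.
These are the cases $\alpha=\frac12$ and $\alpha=-\frac12$. On the cut its squared
modulus is an even $C^{10}$ function of $\sqrt{1-s^2}$, hence a $C^5$ function of $s$
by Whitney's theorem on even functions. The remaining claims follow at once.

(b) Take $x_1$ so large that $|\e^{zx_1}\psi_2(x_1,z)-1|\le\frac12$ for $\Re z\ge0$,
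and let $r=\phi_2/(A\psi_2)|_{x=x_1}$. The solution $\phi/A-r\psi$ equals
$(1/\psi_2,0)^T$ at $x_1$, so it is analytic for $\Re z>0$ and continuous up to the
boundary. Let $M_1=(\phi/A-r\psi,\ \psi)|_{x=0}$. For imaginary $z$, the vector
$\tilde\psi(x,z)=J\psi(x,-z)$ is a solution with $\det(\tilde\psi,\psi)=1$. Take
$M_2=(\tilde\psi,\psi)|_{x=0}$ and $r_0=-\tilde\psi_2/\psi_2|_{x=x_1}$. The
smoothness of $r_0$ follows from the Volterra equation for $\e^{zx}\psi$. Since
$\phi\neq0$, the pole of $r$ at an eigenvalue has the order of the zero of $A$.
\end{proof}

Let $\theta=zx-4z^3t$.

\begin{RHP}\label{RH}
Find a $2\times2$ matrix function $M(z)=M(x,t;z)$ such that
\begin{enumerate}
\item $M\e^{\theta\sigma_3}M_0^{-1}$ extends to an entire function of $z$;
\item $M$ is bounded for large $|z|$, and $M\to I$ as $z\to+\infty$.
\end{enumerate}
Then $q(x,t)=-2\lim_{z\to+\infty}zM_{12}(z)$.
\end{RHP}

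Condition 1 says that $M$ has the same jumps and singularities as
$M_0\e^{-\theta\sigma_3}$. So this is the problem of \cite{KM,BM,GM}, in a form that
needs no assumption on the zeros of $A$. The solution is unique by Liouville's
theorem, and its existence in our region is part of the proof. If a classical
solution of \eqref{mkdv} has Jost solutions obeying both Lax equations, these solve
the problem, the entire function being the fundamental matrix of the Lax pair. For
exponentially convergent data of bounded variation, classical solutions are
constructed in \cite{GM}.

\section{The elliptic model}

\subsection{The train as a locally periodic wave}

Standard properties of $K$ give, uniformly for $0<m<1$,
\begin{equation}\label{K}
\begin{gathered}
\dot K\asymp\e^{2K}\asymp(1-m)^{-1},\quad \ddot K\asymp(1-m)^{-2},\quad
\dot W=2K\ddot K/\dot K^2\asymp K,\quad W+6\asymp m,\\
m\le\kappa\le1,\quad \kappa^{-1}\asymp\ln(2/m),\quad |\Delta|\le C/\kappa,\quad
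|\dot\kappa|/\kappa^2+|\dot\Delta|\le C/m.
\end{gathered}
\end{equation}
For $\Delta$, substitute $s^2=\cos^2\varphi+m\sin^2\varphi$. This also shows that
replacing $h$ by $\gamma h$ adds $\ln\gamma/(2\kappa)$ to $\Delta$.

Regard $N$ as continuous in $N\dot K(m)=2t$, and put $\bar x=W(m)t=V(m)t-NK(m)$. The
last expression is stationary in $m$. Hence
\begin{equation}\label{N}
1-m\asymp\frac Nt,\quad -\partial_Nm\asymp\frac1t,\quad -\partial_NK\asymp\frac1N,
\quad\partial_N\bar x=-K,\quad\partial_t\bar x=V.
\end{equation}
By Stirling's formula $\ln\gamma_n=-1/(24N_n)+\O(N_n^{-3})$. Write
$\bar x_n=W(m_n)t$. Until Section \ref{sect_ahead} we assume that
\begin{equation}\label{range}
-6t+C_0\sqrt t\le x\le\bar x_0+K(m_0).
\end{equation}
Let $\bar x_n$ be the nearest of these points to $x$, and write $N=N_n$ and
$\ell=x-\bar x_n$. By \eqref{K} and \eqref{N},
\begin{equation}\label{ell}
|\ell|\le K(m_n)+C,\qquad m_n\asymp\frac{x+6t}t,\qquad tm_n^2\ge cC_0^2.
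\end{equation}
Finally put
\[
\hat x_n(m)=V(m)t-NK(m)+\Delta(m)+\frac{\ln\gamma_n}{2\kappa(m)},
\qquad\text{so that }x_n=\hat x_n(m_n).
\]

\begin{lem}\label{lem_sum}
If \eqref{ell} holds and
\begin{equation}\label{mclose}
|m-m_n|\le C(1-m_n)K(m_n)/t,
\end{equation}
then $q_{tr}=u(x-\hat x_n(m);m)+\O(t^{-1}m^{-3/2})$. For $x\ge\bar x_0+K(m_0)$ we have
$q_{tr}=\O(t^{-1})$.
\end{lem}

\begin{proof}
First let $m=m_n$. We compare the term $n+j$ of \eqref{train} with the term $j$ of
\eqref{u}. They coincide for $j=0$. Terms with $|j|>t^{1/4}$ are negligible in both
sums, since their centres lie at a distance at least $c|j|$ from $x$, and every
$\kappa_{n+j}$ is at least $c/\ln t$.

For $1\le|j|\le t^{1/4}$ and $n+j\ge0$, \eqref{K} and \eqref{N} give
\[
|\kappa_{n+j}-\kappa|\le\frac{C|j|}{tm},\qquad
|x_{n+j}-x_n+2jK|\le\frac{Cj^2}{Nm}.
\]
Both $x-x_{n+j}$ and $x-x_n+2jK$, multiplied by the sign of $j$, are at least
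$K+\pi|j|-C/\kappa$. Also $\kappa_{n+j}\asymp\kappa$ and
$1-\kappa_{n+j}\le C(N+|j|)/t$, so that $\e^{-2\kappa_{n+j}K}\le C(1-m)$. On the
segment joining the two arguments of $Q$ we therefore have
\begin{equation}\label{Qbounds}
Q+|Q_y|\le C(1-m)\e^{-c\kappa|j|},\qquad|Q_\kappa|\le C\e^{-c\kappa|j|}.
\end{equation}
As $(1-m)/N\asymp1/t$, the differences add up to at most
$C(tm)^{-1}\sum_j j^2\e^{-c\kappa|j|}\le C/(tm\kappa^3)$. This is
$\O(t^{-1}m^{-3/2})$. The terms $-t^{1/4}\le j<-n$ of \eqref{u} have no partner. They
occur only when $\kappa\asymp1$, and contribute $\O((1-m)\e^{-cn})=\O(t^{-1})$.

Now let $m$ satisfy \eqref{mclose}. Differentiating \eqref{u} and using
\eqref{Qbounds}, we get
\begin{equation}\label{um}
|\partial_mu(y;m)|\le C/(m\kappa^3)\quad\text{for }|y|\le K+C/\kappa.
\end{equation}
Since $Vt-NK$ is stationary at $m_n$,
\begin{equation}\label{stat}
|\hat x_n(m)-x_n|\le\frac{Ct}{1-m}|m-m_n|^2+\frac Cm|m-m_n|,
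\end{equation}
which is $\O(1/(tm))$. As $u_y$ is bounded, the first claim follows. At
$x=\bar x_0+K(m_0)$ it gives $q_{tr}=\O(t^{-1})$, and all terms of \eqref{train}
decrease to the right of this point.
\end{proof}

\subsection{Phase functions}\label{sect_phase}

Let $R(z)=\sqrt{(z^2-1)(z^2-m)}\sim z^2$, with cuts on the bands $\pm[d,1]$. Define
\[
p(z)=\int_1^z\frac{s^2-\nu}{R}\,\d s,\qquad\omega(z)=\int_1^z\frac{\d s}R,\qquad
g(z)=4zR+(V-W)p,
\]
where $\nu$ is fixed by $\int_0^dp'\,\d s=0$. The substitution $s=d\sin\varphi$ and
Legendre's relation give
\begin{equation}\label{periods}
(m-\nu)K=2m(1-m)\dot K=\int_0^d\sqrt{\frac{m-s^2}{1-s^2}}\,\d s\le1,\qquad
p_\pm(d)=\pm\frac{\i\pi}{2K}.
\end{equation}
The function $p$ is odd and $p=z+\O(1/z)$. Across the gap $(-d,d)$ the functions
$p,\omega,g$ jump by imaginary constants, so their real parts are harmonic off the
bands. These real parts vanish on $[d,1]$. On $\i\mathbb R$ we have $\Re p=\Re g=0$
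and $\Re\omega=K$. By the maximum principle,
\begin{equation}\label{maxpr}
0<\Re p<\Re z,\qquad0<\Re\omega<K\qquad\text{for }\Re z>0,\ z\notin[d,1].
\end{equation}
By \eqref{periods} the polynomial $Rg'$ vanishes at $z=d$. Hence
\[
g'=12(z^2-\mu^2)\frac{z^2-m}R,\qquad g=4z^3-Wz+\O(1/z),\qquad
g_+(d)=\frac{\i\pi}{\dot K}.
\]
Since $\int_0^dg'\,\d s=0$, the number $\mu^2$ is the mean of $s^2$ on $(0,d)$ with
the weight in \eqref{periods}. Comparing with the weights $\sqrt{m-s^2}$ and $1$, we
find $m/4\le\mu^2\le m/3$.

Write $\langle z\rangle=|z|+d$ and $\Lambda(z)=\min(\langle z\rangle,1)$.

\begin{lem}\label{lem_sign}
For each small $\epsilon>0$ there is $\epsilon_1>0$ such that, uniformly for
$0<m\le1$,
\begin{equation}\label{sign}
\Re g(z)\le-c\,\frac{\langle z\rangle^3}{1+|z|}\,\Re z
\end{equation}
in the strip $0\le\Re z\le\epsilon_1\Lambda(z)$ and in the rectangle
$0\le\Re z\le(1-\frac\epsilon4)d$, $|\Im z|\le\epsilon_1d$.
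\end{lem}

\begin{proof}
In the strip, $g'=-12(\mu^2-z^2)\sqrt{(m-z^2)/(1-z^2)}$. Each of $\mu^2-z^2$,
$m-z^2$, $1-z^2$ has argument $\O(\epsilon_1)$, and their moduli are comparable with
$\langle z\rangle^2$, $\langle z\rangle^2$, $(1+|z|)^2$. Integrate horizontally from
the imaginary axis.

On $(0,d)$ the function $\Re g$ decreases from $0$ and then increases to $0$, and
$g'(0)<0$. The functions $d^{-4}\Re g(d\,w)$, $0<d\le1$, form a precompact family of
harmonic functions near $0\le w\le1-\epsilon/4$. All their limits have the same sign
properties. This gives the bound in a thin rectangle.
\end{proof}

Write $g(z;v)$ for $g$ when $v=W(m)\in[-6,4]$, and put $g(z;v)=4z^3-vz$ for $v\ge4$.
This is continuous in $v$. The function $\partial_mg'$ is an even quadratic
polynomial divided by $R$. It tends to $-\dot W$ at infinity and has zero integral
over the gap. Hence $\partial_vg=-p$ for $-6<v<4$, and $\Re g(z_j;v)$ strictly
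decreases to $-\infty$ as $v$ increases. Its zero in $[-6,\infty)$, if there is one,
is the \emph{velocity} of the eigenvalue $z_j$ (cf.\ \cite{GM}). By Lemmas
\ref{lem_scat} and \ref{lem_sign}, only finitely many eigenvalues have such a zero.

We now choose $m$ for the given point $(x,t)$. Let
\[
G(z)=g(z)-\frac\ell t\int_1^z\frac{s^2-m}R\,\d s
=g-\frac\ell t\big(p-(m-\nu)\omega\big).
\]
We require
\begin{equation}\label{quant}
tG_+(d)=\frac{\i\pi N}2,\qquad\text{that is,}\qquad
\frac{\pi t}{\dot K(m)}-\frac{\pi t}{\dot K(m_n)}
=\ell\int_d^1\sqrt{\frac{s^2-m}{1-s^2}}\,\d s.
\end{equation}
The derivative of the left side is $\asymp-t$, and the integral is $\O(1-m)$. So
\eqref{quant} has a solution satisfying \eqref{mclose}. From now on $m$ is such a
solution. By \eqref{K}, $t|W(m)-W(m_n)|\le C$.

Put $g_0=4zR+(V-x/t)p$, so that $tg_0=-\theta+\O(1/z)$. Then
\begin{equation}\label{g0}
t(g_0-g)=-(x-Wt)p,\qquad t(G-g_0)=t\big(W(m_n)-W(m)\big)p+\ell(m-\nu)\omega.
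\end{equation}
Here $|x-Wt|\le CK$ and $K=o(td^3)$. So, by \eqref{maxpr}, the bound \eqref{sign}
also holds for $g_0$. By \eqref{periods}, \eqref{maxpr} and \eqref{ell},
\begin{equation}\label{Gg}
\big|\e^{\pm2t(G-g_0)}\big|\le C\e^{2|\ell|}\le Ct/N\qquad\text{for }0\le\Re z\le2.
\end{equation}

\subsection{The model solution}

Let $u_*(y)=u(y+K;m)$. Then $u_*(0)=1-d$, $u_*'(0)=0$, $u_*''+2u_*^3=Vu_*$ and
$\max|u_*'|=2d$. Let $\Psi(y,z)$ solve
\[
\Psi_y=(z\sigma_3+u_*J)\Psi,\qquad\Psi(0,z)=\lambda^{\sigma_1},\qquad
\lambda=\Big(\frac{(z-1)(z+d)}{(z-d)(z+1)}\Big)^{1/4}.
\]
It is analytic off the bands, has the jump $\i\sigma_1$ on them, has determinant $1$,
and satisfies \eqref{sym}. Put $Y=\Psi\e^{-yp\sigma_3}$.

\begin{lem}\label{lem_Y}
As $z\to\infty$, $Y=I+\O(1/z)$ and $-2zY_{12}\to u_*(y)$. For all real $y$ and
$\Re z\ge0$,
\begin{equation}\label{Y}
|Y_{ij}(z)|^2\le\Big|\frac{(z+1)(z+d)}{(z-1)(z-d)}\Big|^{1/2}.
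\end{equation}
\end{lem}

\begin{proof}
The matrix $L=(z^2+\frac12u_*^2-\frac14V)\sigma_3+zu_*J+\frac12u_*'\sigma_1$
satisfies $L_y=[z\sigma_3+u_*J,L]$, and
$L|_{y=0}=R\lambda^{\sigma_1}\sigma_3\lambda^{-\sigma_1}$. Hence $L\Psi=R\Psi\sigma_3$
for all $y$. This gives $\Psi_{12}/\Psi_{22}=-u_*/(2z)+\O(z^{-2})$. The differential
equation then gives $\Psi_{22}=\e^{-yz}(1+\O(1/z))$. The first column follows by
symmetry.

By \eqref{sym}, $Y$ is unitary on $\i\mathbb R$, so \eqref{Y} holds there. On $(d,1)$
we have $Y_+=Y_-\i\sigma_1$ and $Y_-=\overline{Y_+}$, whence $|Y_{j1}|=|Y_{j2}|$. The
off-diagonal entries of $Y\sigma_3Y^{-1}=L/R$ now show that
\[
2|Y_{ij}|^2|R|\le su_*+\tfrac12|u_*'|\le(s+1)(s+d),
\]
so \eqref{Y} holds on the band too. The ratio of the two sides of \eqref{Y} is
bounded and subharmonic in $\{\Re z>0\}\setminus[d,1]$. The maximum principle
finishes the proof.
\end{proof}

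Let $H=\gamma_nhb^2$ and
\[
S(z)=\frac{zR(z)}\pi\int_d^1\frac{\ln H(s)\,\d s}{|R(s)|(z^2-s^2)}
=S_\infty z+\O(1/z),\qquad S_\infty=\Delta+\frac{\ln\gamma_n}{2\kappa}.
\]
This function is odd, and $S_++S_-=\ln H$ on $(d,1)$. The maximum principle gives
$|\Re(S-S_\infty p)|\le\frac12\max|\ln H|\le C$. Take $y=x-Vt-S_\infty+\alpha K$ and
define
\[
F=\Big(\frac{z-1}{z+1}\Big)^{\alpha/2}\frac{\e^{S-S_\infty p}}b,\qquad
\Psi^\infty=Y\big(\e^{-tg_0}F\big)^{\sigma_3}
=\Psi\Big[\Big(\frac{z-1}{z+1}\Big)^{\alpha/2}
\frac{\e^{S-4tzR-\alpha Kp}}b\Big]^{\sigma_3}.
\]
By \eqref{periods}, the bracket has no jump on the gap. Thus $\Psi^\infty$ satisfies
\eqref{sym}, is analytic off the bands and the zeros and poles of $b$, and
\begin{equation}\label{jumpinf}
\Psi^\infty_+=\Psi^\infty_-\mat0{\i/(\gamma_n\rho)}{\i\gamma_n\rho}0
\quad\text{on }(d,1).
\end{equation}
Since $y+K\equiv x-\hat x_n(m)$ modulo $2K$, we have at infinity
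\begin{equation}\label{infty}
\Psi^\infty\e^{-\theta\sigma_3}=I+\O(1/z),\qquad
-2z\big(\Psi^\infty\e^{-\theta\sigma_3}\big)_{12}\to u(x-\hat x_n(m);m).
\end{equation}

\section{Laguerre parametrix of arbitrary degree}

\subsection{Generalized Laguerre polynomials with index $\pm\frac12$}

Let $\pi_n(\zeta)=n!\,(2N)^{-n}L_n^{(\alpha)}(-2N\zeta)$. This polynomial is monic and
orthogonal on $(-\infty,0)$ with the weight $|s|^\alpha\e^{2Ns}$. Its squared norm is
$\|\pi_n\|^2=n!\,\Gamma(n+1+\alpha)(2N)^{-N}$. The duplication formula gives
\begin{equation}\label{dup}
\frac{(4\e)^N\|\pi_n\|^2}{2\pi}
=\frac{n!\,\Gamma(n+1+\alpha)}{2\pi}\Big(\frac{2\e}N\Big)^N=\gamma_n .
\end{equation}
With principal branches on $\mathbb C\setminus(-\infty,0]$, put
\[
w_1=\frac{\zeta^{\frac{1-\alpha}2}\e^{-N\zeta}}{(4\e)^{N/2}\|\pi_n\|^2}
\int_{-\infty}^0\frac{\pi_n(s)|s|^\alpha\e^{2Ns}}{\zeta-s}\,\d s,\qquad
w_2=(4\e)^{N/2}\zeta^{\frac{1+\alpha}2}\e^{N\zeta}\pi_n(\zeta).
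\]
The polynomial and the function of the second kind solve Laguerre's equation.
Accordingly $w_1$ and $w_2$ solve
\begin{equation}\label{ODE}
w''=\Big(N^2\,\frac{\zeta+1}\zeta-\frac3{16\zeta^2}\Big)w.
\end{equation}
Let
\[
\xi(\zeta)=\int_0^\zeta\sqrt{\frac{s+1}s}\,\d s
=\zeta+\tfrac12\ln(4\e\zeta)+\O(1/\zeta).
\]
It maps the upper half-plane conformally onto
$\Omega=\{\Re\xi>0,\ \Im\xi>0\}\cup\{\Im\xi>\frac\pi2\}$, and it maps $[-1,0]$ onto
$[0,\frac{\i\pi}2]$. Define
\[
\mathcal L=\frac{\zeta^{-\sigma_3/2}}{\sqrt2}\mat{w_1}{-w_2}{-w_1'/N}{w_2'/N},\qquad
\mathcal L^\infty=\frac{\big(\zeta^{1/4}(\zeta+1)^{1/4}\big)^{-\sigma_3}}{\sqrt2}
\mat1{-1}11\e^{-N\xi\sigma_3}.
\]
Both are $\O(|\zeta|^{-1/4})$ at $0$. By the Plemelj formula and \eqref{dup},
$\mathcal L\zeta^{\alpha\sigma_3/2}$ has the first of the jumps
\begin{equation}\label{jumpL}
\mat10{\i|\zeta|^\alpha/\gamma_n}1\ \text{ on }(-\infty,0),\qquad
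\mat0{\i|\zeta|^{-\alpha}}{\i|\zeta|^\alpha}0\ \text{ on }(-1,0).
\end{equation}
The matrix $\mathcal L^\infty\zeta^{\alpha\sigma_3/2}$ has the second one. It has no
jump on $(-\infty,-1)$, because $N-\alpha$ is odd.

\begin{lem}\label{lem_L}
Let $\mathcal E=\e^{-N\xi\sigma_3}(\mathcal L^\infty)^{-1}\mathcal L\,\e^{N\xi\sigma_3}$
and $\delta=\dist(\xi,[-\frac{\i\pi}2,\frac{\i\pi}2])$. Then $\det\mathcal E=1$, and for
all $n\ge0$ and $\zeta\notin(-\infty,0]$,
\[
\|\mathcal E-I\|\le\frac C{N\delta},\qquad
|\mathcal E_{12}|+|\mathcal E_{21}|\le\frac C{N\delta(1+\delta)},\qquad
\|\mathcal E\sigma_3\mathcal E^{-1}-\sigma_3\|\le\frac C{N\delta^2}.
\]
\end{lem}

The proof is in Appendix \ref{app}. The faster decay of the off-diagonal entries
will absorb the large factor in \eqref{Gg}.

\subsection{The local coordinate}

Let $U_\epsilon=\{z:\dist(z,[d,1])<\epsilon|z|\}$.

\begin{lem}\label{lem_map}
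For small fixed $\epsilon$, the equation $N\xi(\zeta)=tG(z)$ defines an analytic
function $\zeta(z)$ on $U_\epsilon$. It is real and increasing on the real axis, and
it preserves the upper and lower half-planes. The functions $\zeta$ and $\zeta+1$ have
simple zeros at $1$ and $d$ respectively. Moreover,
\begin{equation}\label{D}
D(z):=\frac{N\delta}t\ge c\,|z|^{5/2}\dist(z,[d,1])^{3/2}.
\end{equation}
\end{lem}

\begin{proof}
We have
\[
G'=k(z)\sqrt{\frac{z-d}{z-1}},\qquad
k(z)=12\Big(z^2-\mu^2-\frac\ell{12t}\Big)\sqrt{\frac{z+d}{z+1}}.
\]
Since $\mu^2\le m/3$ and $\ell/t=o(m)$, in $U_{10\epsilon}$ we have
$|\arg k|\le\pi/8$ and $|k|\asymp|z|^{5/2}$. By \eqref{quant}, $tG_+/N$ maps the real
part of $U_{10\epsilon}$ monotonically into $\partial\Omega$, with $1\mapsto0$ and
$d\mapsto\i\pi/2$.

Let $z\in U_\epsilon$ with $\Im z>0$. The field $\e^{\i\pi/4}\sqrt{(z-1)/(z-d)}$ has
argument in $(\frac\pi4,\frac{3\pi}4)$. So $z$ is joined to a real point $s$ by a
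trajectory of this field of length at most $\sqrt2\,\Im z$. Along it
$\arg\d G\in[\frac\pi8,\frac{3\pi}8]$. Therefore
\[
G(z)=G_+(s)+\tau,\qquad\arg\tau\in[\tfrac\pi8,\tfrac{3\pi}8],\qquad
|\tau|\ge c|z|^{5/2}(\Im z)^{3/2}.
\]
Adding a point of the open first quadrant to a point of $\partial\Omega$ gives a
point of $\Omega$. Hence $\zeta=\xi^{-1}(tG/N)$ is defined in the upper half of
$U_\epsilon$, and it extends by reflection. The local exponents of $G$ and $\xi$
agree, so the zeros are simple.

In the upper half of $U_\epsilon$, $D$ is the distance from $G(z)$ to
$[0,\i\pi N/(2t)]$. On each of the three sides of $\Omega$, the restriction on
$\arg\tau$ gives $D(z)\ge c(|\tau|+D(s))$. Integrating $G'$ along the real axis gives
$D(s)\ge c|z|^{5/2}\dist(s,[d,1])^{3/2}$. These bounds imply \eqref{D}.
\end{proof}

\subsection{The parametrix near the band}

Extend $\ln h$ to a real $C^5$ function on $[0,2]$, and put
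\[
\ln\tilde h(z)=\sum_{j=0}^4(\ln h)^{(j)}(\Re z)\frac{(\i\Im z)^j}{j!},\qquad
\hat\rho=\gamma_n\Big(\frac{z-1}{z+1}\Big)^\alpha\tilde h.
\]
Then $|\db\ln\tilde h|\le C|\Im z|^4$. In $U_\epsilon$ define
\[
P^{in}=\mathcal A\,\mathcal L(\zeta)\,\hat\rho^{\,\sigma_3/2},\qquad
\mathcal A=\Psi^\infty\hat\rho^{-\sigma_3/2}\mathcal L^\infty(\zeta)^{-1}.
\]

\begin{lem}\label{lem_in}
The matrix $P^{in}M_0^{-1}$ is continuous in $U_\epsilon$ and has determinant $1$.
Moreover,
\[
\|\db P^{in}(P^{in})^{-1}\|\le\frac C{t|z|^5}\ \text{ in }U_\epsilon,\qquad
\|P^{in}(\Psi^\infty)^{-1}-I\|\le\frac C{t|z|^4}\ \text{ in }
U_\epsilon\setminus U_{\epsilon/2}.
\]
\end{lem}

\begin{proof}
By \eqref{jumpL}, $\mathcal L^\infty\hat\rho^{\,\sigma_3/2}$ has the jump
\eqref{jumpinf}, and $\mathcal L\hat\rho^{\,\sigma_3/2}$ has the jump of $M_0$. So
neither $\mathcal A$ nor $\mathcal L\hat\rho^{\,\sigma_3/2}M_0^{-1}$ has a jump. For
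fixed $(x,t)$ each is $\O(|z-1|^{-1/2}|z-d|^{-1/2})$ and has a bounded $\db$
derivative off these two points. Subtracting the solid Cauchy transform of this
derivative shows that the singularities are removable.

With $T=\e^{-tG}\hat\rho^{1/2}$ we have
\[
P^{in}=\Psi^\infty T^{-\sigma_3}\mathcal E\,T^{\sigma_3},\qquad
\Psi^\infty T^{-\sigma_3}=Y\mathcal F^{\sigma_3},\qquad
\mathcal F=\e^{t(G-g_0)}F\hat\rho^{-1/2}.
\]
By \eqref{Gg}, $|\mathcal F^{\pm2}|\le Ct/N$. Differentiation gives
\[
\db P^{in}(P^{in})^{-1}=\tfrac12\,\db\ln\tilde h\cdot
Y\mathcal F^{\sigma_3}(\mathcal E\sigma_3\mathcal E^{-1}-\sigma_3)
\mathcal F^{-\sigma_3}Y^{-1}.
\]
By \eqref{Y}, $\|Y\|^2\le C/|\Im z|$. So Lemma \ref{lem_L} and \eqref{D} bound the
right side by
\[
C|\Im z|^3\,\frac tN\,\frac1{N\delta^2}=\frac{C|\Im z|^3}{tD^2}\le\frac C{t|z|^5}.
\]

Outside $U_{\epsilon/2}$ the matrix $Y$ is bounded, and
$P^{in}(\Psi^\infty)^{-1}=Y\mathcal F^{\sigma_3}\mathcal E\mathcal F^{-\sigma_3}Y^{-1}$.
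By Lemma \ref{lem_L} this differs from $I$ by at most
\[
\frac C{N\delta}+\frac tN\,\frac C{N\delta(1+\delta)}
=\frac C{tD}\Big(1+\frac1{N/t+D}\Big).
\]
Here $D\ge c|z|^4$. Also $N/t+D\ge c$, because $N/t\ge c$ if $d\le\frac12$, and
$|z|\ge c$ otherwise.
\end{proof}

\section{Proof of Theorem \ref{main}}

We construct an invertible matrix $P(z)$ such that $PM_0^{-1}$ extends to a
continuous invertible function on $\mathbb C$, and
\begin{equation}\label{goal}
\mathsf w:=\db P\,P^{-1}\quad\text{satisfies}\quad
\|\mathsf w(z)\|\le\frac C{t\langle z\rangle^5}.
\end{equation}
We work in $\Re z\ge0$ and extend by $P(-z)=JP(z)J^{-1}$. Take $\epsilon$ and
$\epsilon_1$ so small that $U_\epsilon$ and the rectangle of Lemma \ref{lem_sign} stay
away from the eigenvalues.

\subsection{Away from the band}

Let $Z_+$ be the set of eigenvalues faster than $\mathcal I$, let $Z_0$ be those with
velocity in $\mathcal I$, and let $Z_-$ be the rest. By \eqref{g0} and the
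monotonicity of $\Re g$ in $v$, we have $\Re g_0\ge c$ in fixed disks around $Z_+$.
Likewise $\Re g_0\le-c$ in fixed disks around any finitely many points of $Z_-$.

There is a Lipschitz function $0\le\chi\le1$ with the following properties.
\begin{enumerate}
\item[(i)] $\chi=1$ near $\i\mathbb R$, near $[0,(1-\frac\epsilon3)d]$ and near
$Z_-$. Also $\chi=0$ in fixed disks around $Z_0\cup Z_+$.
\item[(ii)] On $\supp\chi$ we have $\Re z\le C$, and $g_0$ satisfies \eqref{sign}.
\item[(iii)] On $\supp\nabla\chi$ we have $\Re z\ge c\Lambda$,
$|\nabla\chi|\le C/\Lambda$ and $|r|\le C$.
\end{enumerate}
To construct it, choose $a_0<1$ with no eigenvalue in $|z|\le2a_0$. Choose
$\frac12<a<a'<1$ so that no $\Re z_j$ lies in $[a\epsilon_1a_0,\,a'\epsilon_1a_0]$.
Take a function of $\Re z/(\epsilon_1\min(\langle z\rangle,a_0))$ that falls from $1$
to $0$ on $[a,a']$. Let $\chi$ be the maximum of this function, of a cutoff at scale
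$d$ for the rectangle, and of fixed cutoffs around the finitely many remaining points
of $Z_-$.

Extend $r_0$ from the imaginary axis by its Taylor polynomial of degree four in
$\Re z$. Then $r_0$ is bounded and $|\db r_0|\le C(\Re z)^4$ on $\supp\chi$. Outside
$U_{\epsilon/2}$ put
\[
P^{out}=\Psi^\infty\mat10{\chi\cdot(r+r_0)}1.
\]
Where $\chi=1$, Lemma \ref{lem_scat}(b) gives
$P^{out}M_0^{-1}=\Psi^\infty\left(\begin{smallmatrix}1&0\\r_0&1\end{smallmatrix}\right)M_1^{-1}$.
This has no jump on the gap and no poles at $Z_-$. On $\i\mathbb R$ it equals
$\Psi^\infty M_2^{-1}$, so by \eqref{sym} its extension is continuous there. Next,
\[
\db P^{out}(P^{out})^{-1}=\db\big(\chi\cdot(r+r_0)\big)\,\e^{2tg_0}F^{-2}\,
Y\mat0010Y^{-1}.
\]
Here $Y$ and $F^{-1}$ are bounded, and by (iii) the first factor is at most
$C(\Re z)^4\Lambda^{-5}$. By (ii), and since $td^4\ge1$, the norm is at most
\[
\frac C{\Lambda^5}\Big(\frac{1+|z|}{t\langle z\rangle^3}\Big)^4
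\le\frac C{t\langle z\rangle^5}.
\]

In a small fixed disk around $z_j\in Z_+$, with a cutoff $\chi_j$ equal to $1$ near
$z_j$, use instead
$P^{out}=\Psi^\infty\left(\begin{smallmatrix}1&\chi_j/r\\0&1\end{smallmatrix}\right)$.
Near $z_j$ the matrix
\[
P^{out}M_0^{-1}=\big(\Psi^\infty b^{\sigma_3}\big)\mat0{1/(rb)}{-rb}bM_1^{-1}
\]
is analytic and invertible. In this disk $\db P^{out}(P^{out})^{-1}$ carries the
factor $\e^{-2tg_0}$ and is exponentially small.

On $\supp\chi\cap U_\epsilon$ we have $\Re z\asymp|z|\asymp d$. So there, outside
$U_{\epsilon/2}$, $P^{out}(\Psi^\infty)^{-1}=I+\O(\e^{-ctd^4})$. Together with Lemma
\ref{lem_in} this gives
\[
P^{in}(P^{out})^{-1}=I+\O(t^{-1}|z|^{-4})\quad\text{in }
U_\epsilon\setminus U_{\epsilon/2}.
\]
Let $\chi_*$ be a cutoff equal to $1$ on $U_{\epsilon/2}$ and to $0$ outside
$U_\epsilon$, with $|\nabla\chi_*|\le C/|z|$. Set
$P=\chi_*P^{in}+(1-\chi_*)P^{out}$. If $C_0$ is large, then so is $td^4$. Hence $P$ is
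invertible and \eqref{goal} holds. Only the poles of $PM_0^{-1}$ at $\pm Z_0$ remain.

\subsection{Solitons and breathers with velocity in $\mathcal I$}

Near $Z_0$ we have $PM_0^{-1}=\mathcal G:=\Psi^\infty M_0^{-1}$. This matrix is
meromorphic with determinant $1$, and \eqref{sym} gives
$\mathcal G(-\bar z)^*=\mathcal G(z)^{-1}$. Let $z_j\in Z_0$ have multiplicity $\nu_j$,
and put $b_j=(z-z_j)/(z+\bar z_j)$. Multiplication by $b_j^{\nu_j}$ makes $\mathcal G$
analytic at $z_j$, and its determinant then has a zero of order $2\nu_j$.

Let $\Pi$ be an orthogonal projection of rank one which annihilates the value of the
resulting matrix at $z_j$. Left multiplication by $I+(b_j^{-1}-1)\Pi$ preserves
analyticity and lowers the order of the zero by one. Repeat this $2\nu_j$ times, and
do the same at each point of $Z_0$.

Let $\mathcal B$ be the product of all the factors used. It is rational, with
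$\mathcal B(\infty)=I$ and $\mathcal B(-\bar z)^*=\mathcal B(z)^{-1}$. So
$\mathcal B\mathcal G$ is analytic and invertible at $Z_0$ and at $-Z_0$. Define
\begin{equation}\label{qbr}
q_{br}=-2\lim_{z\to\infty}z\,\mathcal B_{12}(z).
\end{equation}
If $Z_0$ is empty, then $\mathcal B=I$ and $q_{br}=0$. Since the projections are
orthogonal, $\mathcal B^{\pm1}$ are bounded, independently of $(x,t)$, outside fixed
disks around $\pm Z_0$. In these disks $\mathsf w=0$. So we may replace $P$ by
$\mathcal BP$ and keep \eqref{goal}.

\subsection{The error matrix}

Consider the equation
\[
E(z)=I+\frac1\pi\iint_{\mathbb C}\frac{E(s)\mathsf w(s)}{s-z}\,\d^2s
\]
in the space of bounded continuous functions. By \eqref{goal} the integral operator
has norm at most $C/(td^4)$, which is less than $\frac12$ when $C_0$ is large. Hence
there is a solution with $\|E\|\le C$. It satisfies $\db E=-E\mathsf w$ and
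\[
\lim_{z\to\infty}z(E-I)=-\frac1\pi\iint_{\mathbb C}E\mathsf w\,\d^2s
=\O\Big(\frac1{td^3}\Big).
\]
The function $EPM_0^{-1}$ is continuous, and it is analytic off two lines and a
discrete set. So it is entire. The matrix $P\e^{-\theta\sigma_3}$ is bounded for large
$|z|$, by \eqref{infty}, (ii) and Lemma \ref{lem_scat}(b). For large real $z$ it
equals $\mathcal B\Psi^\infty\e^{-\theta\sigma_3}$. Thus $M=EP\e^{-\theta\sigma_3}$
solves Riemann--Hilbert problem \ref{RH}, and by \eqref{infty}
\[
q=u(x-\hat x_n(m);m)+q_{br}+\O(t^{-1}m^{-3/2}).
\]
Lemma \ref{lem_sum} and \eqref{ell} now prove the theorem in the range \eqref{range}.

\subsection{Ahead of the first soliton}\label{sect_ahead}

Let $x\ge\bar x_0+K(m_0)=4t-\frac\alpha2\ln t+\O(1)$. Take $d=1$, $Y=I$, $F=1/b$ and
$tg_0=-\theta$, so that $\Psi^\infty=(\e^\theta/b)^{\sigma_3}$. Since
$\Re g_0\le\Re g(z;4)+Ct^{-1}\ln t\,\Re z$, the construction of $P^{out}$ is
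unchanged. In $U_\epsilon$ take
\[
P^{in}=\mat10{\mathcal C(z)}1\Psi^\infty,\qquad
\mathcal C(z)=\frac1{2\pi}\int_{1-2\epsilon}^1
\frac{\rho(s)b(s)^2\e^{-2\theta(s)}}{s-z}\,\d s.
\]
The function $\mathcal C-rb^2\e^{-2\theta}$ has no jump in $U_\epsilon$ and is
$\O(|z-1|^{-1/2})$. Hence $P^{in}M_0^{-1}$ is analytic there.

The density in $\mathcal C$ decreases with $x$. At the smallest admissible $x$,
Laplace's method bounds its integral by $Ct^{-1-\alpha}\e^{8t-2x}\le C/t$. For
$s\le1-\epsilon/4$ the density and its derivative are exponentially small. So
$\mathcal C=\O(1/t)$ in $U_\epsilon\setminus U_{\epsilon/2}$, and \eqref{goal} holds
again. We obtain $q=q_{br}+\O(1/t)$, while $q_{tr}=\O(1/t)$ by Lemma \ref{lem_sum}.
Theorem \ref{main} is proved. \qed

\section{Sharpness of the estimates}

\begin{proof}[Proof of Theorem \ref{optimal}]
Fix $m$ with $W(m)$ inside the sector. Let $t_n=N_n\dot K(m)/2$, so that
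$m_n(t_n)=m$. Put $t=t_n+T$ and $x=x_n(t_n)+VT+y$. By \eqref{N} and Taylor's formula,
for fixed $j$ and bounded $T$,
\[
\kappa_{n+j}=\kappa+\frac{a_1j+a_2T}{t_n}+o(t_n^{-1}),\qquad
x-x_{n+j}=y+2jK+\frac{f(j,T)}{t_n}+o(t_n^{-1}).
\]
Here $f$ is a quadratic polynomial with $f(j,0)=a_3j+a_4j^2$, and
\[
a_1=2t_n\partial_N\kappa<0,\qquad a_4=2t_n\partial_NK<0.
\]
The bounds in the proof of Lemma \ref{lem_sum} allow us to sum over $j$. So, locally
uniformly in $(y,T)$,
\[
t_n\big(q_{tr}-u(y;m)\big)\to u_1(y,T)
=\sum_j\big[(a_1j+a_2T)Q_\kappa+f(j,T)Q_y\big](y+2jK,\kappa).
\]
Suppose that a solution equals $q_{tr}+o(1/t)$. Passing to the limit in the sense of
distributions, we get
\[
\partial_Tu_1+\partial_y\big(\partial_y^2u_1+6u^2u_1-Vu_1\big)=0.
\]
The function $u_1$ is polynomial in $T$ and meromorphic in $y$, with at most double
poles. Hence the equation holds for complex $y$.

At $T=0$ the term $j=0$ is absent. So $u_1$ is regular at $y_0=\i\pi/(4\kappa)$, where
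$u$ has a simple pole. Then $u_1(y_0,0)$ must vanish, for otherwise
$\partial_y(6u^2u_1)$ would be the only term with a triple pole. Now
$Q(y,\kappa)=-\i\Sigma(y-\frac{\i\pi}{4\kappa},\kappa)$ with
$\Sigma(y,\kappa)=2\kappa/\sinh2\kappa y$. The terms odd in $j$ cancel, and
\[
u_1(y_0,0)=-2\i\sum_{j\ge1}\big[a_1j\,\Sigma_\kappa+a_4j^2\,\Sigma_y\big](2jK,\kappa).
\]
For $y>0$ both $\Sigma_\kappa$ and $\Sigma_y$ are negative. So every term of the sum
is positive, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(b) With $\eta=1-m$ we have
\[
K=\tfrac12\ln\tfrac{16}\eta+\tfrac\eta8\ln\tfrac1\eta+\O(\eta),\qquad
\dot K=\tfrac1{2\eta}-\tfrac18\ln\tfrac1\eta+\O(1).
\]
So $N\dot K=2t$ gives $K=\frac12\ln\frac{64t}N+\frac N{16t}\ln\frac tN+\O(N/t)$.
Integrating $\partial_N\bar x=-K$ from $N=0$, where $\bar x=4t$, we get
\[
2(\bar x_n-4t)=-N\ln\frac{64\e t}N-\frac{N^2}{16t}\ln\frac tN+\O(N^2/t).
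\]
Also $2(x_n-\bar x_n)=\ln(\gamma_nh(1)b(1)^2)+\O(N/t)$. Now use \eqref{dup}.

(a) Let $W(m)=x/t$ and $\ell=x-\bar x_n$. Here $K=K(m_n)\to\infty$, and
\[
|m-m_n|\le C|\ell|/(tK)=o(1-m_n).
\]
By definition $q_{el}=u(x-\check x(m);m)$, where
$\check x=\hat x_n-\ln\gamma_n/(2\kappa)$. As in \eqref{stat},
\[
\check x(m)-\check x(m_n)=\O\big(\ell^2/(NK^2)+1/t\big).
\]
At the points concerned, $|u_y|\le C\e^{-|\ell|}$ and \eqref{um} holds. Hence
$q_{el}=u(x-\check x(m_n);m_n)+o(1/N)$.

On the other hand $q=u(x-x_n;m_n)+\O(1/t)$, by Theorem \ref{main} and Lemma
\ref{lem_sum}. The two centres differ by
$\ln\gamma_n/(2\kappa_n)=-(1+o(1))/(48N)$, and $\max|u_y|=2d\to2$. Since $N\sim2n$,
the first claim follows. On the curve $x=4t-\beta t^\sigma\ln t$, part (b) gives
$n\sim\beta t^\sigma/(1-\sigma)$.
\end{proof}

\appendix
\section{Laguerre functions, uniformly in the degree}\label{app}

We prove Lemma \ref{lem_L} by the Liouville--Green method (cf.\ \cite[Ch.~6]{O}). By
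symmetry and continuity we may take $\xi\in\Omega$. Let $\varrho=|\xi-\i\pi/2|$, so
that $\delta\le\min(\varrho,|\xi|)$. Put
\[
v_j=\Big(\frac{\zeta+1}\zeta\Big)^{1/4}w_j,\qquad
\beta=\frac{\zeta^{1/2}}{4(\zeta+1)^{3/2}},\qquad
\beta_0=-\frac1{4\zeta^{1/2}(\zeta+1)^{3/2}}.
\]
Then $\big(\frac\zeta{\zeta+1}\big)^{1/4}w_j'=\partial_\xi v_j-\beta_0v_j$, and
\eqref{ODE} becomes
\[
v_{\xi\xi}=(N^2+\Theta)v,\qquad
\Theta=\beta_\xi+\beta^2=\frac{2-3\zeta}{16(\zeta+1)^3}.
\]
We have $\xi\sim2\zeta^{1/2}$ at $0$,
$\xi-\frac{\i\pi}2\sim\frac23(\zeta+1)^{3/2}\zeta^{-1/2}$ at $-1$, and $\xi\sim\zeta$
at infinity. Therefore
\[
|\Theta|\le\frac C{\varrho^2},\qquad|\beta_0|\le\frac C{\delta(1+\delta)},\qquad
|\beta|\le\frac1{4\varrho}+C.
\]

\emph{The case $N\delta\ge1$.} Write $v_1=\e^{-N\xi}(1+\varepsilon_1)$ and
$v_2=\e^{N\xi}(1+\varepsilon_2)$. By the normalization of $w_j$ and orthogonality,
$\varepsilon_j\to0$ along the vertical ray going up from $\xi$. Both exponentials
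oscillate on this ray, so this limit determines $v_j$. Hence
\[
\varepsilon_j(\xi)=\pm\frac1{2N}\int_\xi^{\xi+\i\infty}
\big(1-\e^{\pm2N(\xi-s)}\big)\Theta(s)\big(1+\varepsilon_j(s)\big)\,\d s,
\]
with the upper sign for $j=1$. The ray stays at a distance at least $\delta$ from
$\i\pi/2$, so $\int|\Theta||\d s|\le C/\delta$. Iteration gives
\[
|\varepsilon_j|+N^{-1}|\partial_\xi\varepsilon_j|\le C/(N\delta).
\]
For large $|\xi|$ the same argument gives $\varepsilon_j=\O(1/(N|\xi|))$ for the
analytic continuation to $-\frac\pi4<\arg\xi<\frac{5\pi}4$. Cauchy's estimate then
gives $\partial_\xi\varepsilon_j=\O(1/(N|\xi|^2))$ in $\Omega$. Consequently
\[
\iota_j:=\frac{\partial_\xi\varepsilon_j-\beta_0(1+\varepsilon_j)}{2N}
=\O\Big(\frac1{N\delta(1+\delta)}\Big),\qquad
\mathcal E=\mat{1+\varepsilon_1-\iota_1}{\iota_2}{-\iota_1}{1+\varepsilon_2+\iota_2}.
\]
This proves the first two bounds. The determinant of $\mathcal E$ is a constant
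Wronskian, and its limit is $1$.

\emph{The case $N\delta<1$.} Here $\xi$ and $\e^{\pm N\xi}$ are bounded, and it
suffices to show that $\|\mathcal E\|\le C/(N\delta)$. For $v=v_j$ and
$\tilde v=(v_\xi-\beta v)/N$ we have
\[
v_\xi=\beta v+N\tilde v,\qquad\tilde v_\xi=Nv-\beta\tilde v.
\]
At the point $\xi+(1+\i)/N$ the first case applies, so $v$ and $\tilde v$ are bounded
there. The point $\xi+\tau\e^{\i\pi/4}$, $\tau\geq0$, is at a distance at least
$\max(c\varrho,\tau-\varrho)$ from $\i\pi/2$. Gronwall's inequality on the segment
gives
\[
|v|+|\tilde v|\le C\big(1+1/(N\varrho)\big)^{1/4}.
\]
The entries of $\mathcal E$ are bounded combinations of $v$ and of
\[
\frac{v_\xi-\beta_0v}N=\tilde v+\frac v{4N\zeta^{1/2}(\zeta+1)^{1/2}}.
\]
If $\varrho\ge\pi/4$, then $|\zeta(\zeta+1)|^{1/2}\ge c|\xi|\ge c\delta$, and the
bound follows. If $\varrho<\pi/4$, then $|\zeta(\zeta+1)|^{1/2}\ge c\delta^{1/3}$.
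Since $N\ge\frac12$, we get $\|\mathcal E\|\le C(N\delta)^{-1/4-1/3}\le C/(N\delta)$.

Finally,
$\mathcal E\sigma_3\mathcal E^{-1}-\sigma_3=[\mathcal E,\sigma_3]\,\mathcal E^{-1}$.
By the first two bounds its norm is at most
\[
\frac C{N\delta(1+\delta)}\Big(1+\frac1{N\delta}\Big)\le\frac C{N\delta^2}.
\]
This proves the lemma. \qed

\begin{thebibliography}{99}
\bibitem{BL} M. Bertola, S. Y. Lee. First colonization of a hard-edge in random matrix
theory. Constr. Approx. 31 (2010).
\bibitem{BM} M. Bertola, A. Minakov. Laguerre polynomials and transitional asymptotics
of the modified Korteweg--de Vries equation for step-like initial data. Anal. Math.
Phys. 9 (2019), 1761--1818. Statements are quoted from the November 2017 preprint
arXiv:1711.02362.
\bibitem{CFWYZ} M. Chen, E. Fan, Z. Wang, Y. Yang, L. Zhang. A dense focusing
Ablowitz--Ladik soliton gas and its asymptotics. arXiv:2603.16696.
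\bibitem{CG} T. Claeys, T. Grava. Solitonic asymptotics for the Korteweg--de Vries
equation in the small dispersion limit. SIAM J. Math. Anal. 42 (2010), 2132--2154.
\bibitem{DZ} P. Deift, X. Zhou. A steepest descent method for oscillatory
Riemann--Hilbert problems. Asymptotics for the MKdV equation. Ann. of Math. 137
(1993), 295--368.
\bibitem{F} W. H. Furry. Two notes on phase-integral methods. Phys. Rev. 71 (1947).
\bibitem{GM} T. Grava, A. Minakov. On the long-time asymptotic behavior of the
modified Korteweg--de Vries equation with step-like initial data. SIAM J. Math. Anal.
52 (2020); arXiv:1907.11859.
\bibitem{GP} A. V. Gurevich, L. P. Pitaevskii. Decay of initial discontinuity in the
Korteweg--de Vries equation. JETP Lett. 17 (1973), 193.
\bibitem{Kh} E. Ya. Khruslov. Asymptotics of the solution of the Cauchy problem for
the Korteweg--de Vries equation with initial data of step type. Mat. Sb. 99 (1976),
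261--281.
\bibitem{KK} E. Ya. Khruslov, V. P. Kotlyarov. Asymptotic solitons of the modified
Korteweg--de Vries equation. Inverse Problems 5 (1989), 1075--1088.
\bibitem{KM} V. Kotlyarov, A. Minakov. Riemann--Hilbert problem to the modified
Korteveg--de Vries equation: long-time dynamics of the steplike initial data. J. Math.
Phys. 51 (2010), 093506.
\bibitem{KM2015} V. Kotlyarov, A. Minakov. Modulated elliptic wave and asymptotic
solitons in a shock problem to the modified Korteweg--de Vries equation. J. Phys. A 48
(2015), 305201.
\bibitem{KM2019} V. Kotlyarov, A. Minakov. Dispersive shock wave, generalized Laguerre
polynomials and asymptotic solitons of the focusing nonlinear Schr\"odinger equation.
arXiv:1905.02493.
\bibitem{MM} K. T.-R. McLaughlin, P. D. Miller. The $\db$ steepest descent method and
the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and
exponentially varying nonanalytic weights. Int. Math. Res. Pap. (2006).
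\bibitem{O} F. W. J. Olver. Asymptotics and Special Functions. Academic Press, 1974.
\bibitem{WWWX} D.-S. Wang, S. Wang, D. Wen, S.-X. Xu. Painlev\'e IV and Laguerre
asymptotics for the defocusing mKdV equation in transition regions. arXiv:2612.37310.
\bibitem{Wh} G. B. Whitham. Comments on periodic waves and solitons. IMA J. Appl.
Math. 32 (1984).
\bibitem{Z} X. Zhou. Direct and inverse scattering transforms with arbitrary spectral
singularities. Comm. Pure Appl. Math. 42 (1989).
\end{thebibliography}
\end{document}
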